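\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\coll}{\mathcal M}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\seg}{seg}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Between Convex Shapes, Using Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If convex shapes in the plane are pairwise within Hausdorff distance~$1$, how
close can a single shape be to all of them? Van Kreveld, Miltzow, Ophelders,
Sonke and Vermeulen showed that the worst-case answer is a constant
$\alpha^*\approx0.6068$. We give a short proof of their theorem. It takes a
smallest enclosing disk and adds two instances of the triangle inequality for
angles. The sum separates into two copies of one function of one variable, and
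this function determines~$\alpha^*$.
\end{abstract}

\section{Introduction}

All shapes in this paper are non-empty closed subsets of $\R^2$. We write
$d(x,A)$ for the Euclidean distance from a point $x$ to a shape $A$, and
$A\oplus D_r$ for the set of points within distance $r$ of~$A$. The
\emph{Hausdorff distance} of two shapes is
\[
  d_H(A,B):=\max\Bigl(\,\sup_{a\in A}d(a,B),\ \sup_{b\in B}d(b,A)\Bigr).
\]
For a collection $\coll=\{A_1,\dots,A_m\}$ of shapes, a \emph{Hausdorff middle}
is a shape that attains
\[
  \alpha(\coll):=\min_S\max_i d_H(A_i,S).
\]

Betweenness for the Hausdorff distance was studied by Bryant~\cite{bryant}, and
has been used for shape interpolation by Serra~\cite{serra} and by de Kogel et
al.~\cite{kogel}. Van Kreveld et al.~\cite{between} determined how large
$\alpha(\coll)$ can be when the largest pairwise distance in $\coll$ is~$1$. It
is $1/2$ for two shapes, and it can be $1$ for three. For any number of
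\emph{convex} shapes it is at most their \emph{magic value}
$\alpha^*\approx0.6068$, and this is tight. The last result is a counterpart of
Jung's theorem~\cite{jung}, which gives the smaller bound $1/\sqrt3$ for points.

Our subject is this sharp bound for convex shapes
\cite[Theorem~13]{between}. The only earlier proof we know of is the original
one, which has three parts. A Helly-type lemma reduces the problem to three
shapes, and a continuity argument finds a critical point in one of them. A long
case analysis then restricts the positions of two supporting lines, moves them
into symmetric position, and reduces a minimax problem in two variables to the
case where its terms are equal \cite[Lemmas 12, 8 and~9]{between}.

In Section~\ref{sec:two} we recall the case of two shapes, which needs only a few
lines. In Section~\ref{sec:many} we prove the bound for convex shapes, with the
same constant and with its tightness. The whole geometric argument for the upper
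bound is in Section~\ref{sec:upper}. It treats all $m$ shapes at once and uses
none of the three lemmas above. It produces the constant as a maximum in one
variable, and Section~\ref{sec:magic} checks that this agrees with the
definition in~\cite{between}.

The proof has three ingredients. The first comes from the standard proof of
Jung's theorem: the contact points of a smallest enclosing disk do not fit in an
open semicircle. The second comes from~\cite{between}: we replace two shapes by
supporting half-planes, and test a point of one shape against the half-plane of
the other. The third is the new step. We express that test in angles, perform it
in both directions, and add the results. After this, the configuration does not
have to be made symmetric or optimized.

\section{The middle of two shapes}\label{sec:two}

For $\alpha\in[0,1]$, let
$S_\alpha:=(A\oplus D_\alpha)\cap(B\oplus D_{1-\alpha})$. The following is
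\cite[Theorem~1]{between}; see also~\cite{serra}. We include it for completeness
and claim no novelty for the argument.

\begin{theorem}
If $d_H(A,B)=1$, then $d_H(A,S_\alpha)=\alpha$ and $d_H(B,S_\alpha)=1-\alpha$.
\end{theorem}
\begin{proof}
Given $a\in A$, choose $b\in B$ with $\|a-b\|\le1$. The point
$(1-\alpha)a+\alpha b$ lies in $S_\alpha$ and is within $\alpha$ of~$a$. Since
$S_\alpha\subseteq A\oplus D_\alpha$, we get $d_H(A,S_\alpha)\le\alpha$.
Symmetrically, $d_H(B,S_\alpha)\le1-\alpha$. These two distances sum to at least
$d_H(A,B)=1$, so both bounds are equalities.
\end{proof}

\section{The middle of many convex shapes}\label{sec:many}

Let $T_\alpha:=\bigcap_i(A_i\oplus D_\alpha)$. A shape within Hausdorff distance
$\alpha$ of every $A_i$ is contained in $T_\alpha$, and if there is such a shape,
then $T_\alpha$ is one as well. Hence $\alpha(\coll)\le\alpha$ holds exactly when
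$d_H(A_i,T_\alpha)\le\alpha$ for all $i$, that is, when
\begin{equation}\label{eq:pointwise}
  \text{for each $a\in\textstyle\bigcup_iA_i$, some point $t$ is within
  distance $\alpha$ of $a$ and of every $A_i$.}
\end{equation}

Both of our bounds are expressed by the function
\[
  \mu(h):=\frac{\arccos h+\arccos(h-1)}{2},\qquad 0\le h\le1.
\]
It decreases from $3\pi/4$ to $\pi/4$, and $\mu(1/2)=\pi/2$. We define
\[
  F(h):=\frac{h}{1+\cos\mu(h)}
  \qquad\text{and}\qquad
  \rho:=\max_{0\le h\le1}F(h).
\]
As the cosine decreases on $[0,\pi]$,
\begin{equation}\label{eq:rho}
  0\le\gamma\le\mu(h)\quad\Longrightarrow\quad\frac{h}{1+\cos\gamma}\le\rho.
\end{equation}
We first see how $F$ arises in an example, then prove that
$\alpha(\coll)\le\rho$, and finally identify $\rho$ with the magic value.

\subsection{Three segments}

The following is a version, in coordinates, of the example of van Kreveld et
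al.~\cite{between}; see Figure~\ref{fig:segments}. We write $\seg(p,q)$ for the
segment with endpoints $p$ and~$q$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.8]
  \draw[gray] (0,0.607) circle (0.607);
  \draw[dashed] (0,0)--(0.599,0.801)--(-0.236,1.351);
  \draw[dashed] (0,0)--(-0.599,0.801)--(0.236,1.351);
  \draw[very thick] (0,0) node[below]{$p_0$}--(0,1.351) node[above]{$q_0$};
  \draw[very thick,red] (0.599,0.801) node[right]{$p_+$}
     --(0.236,1.351) node[above]{$q_+$};
  \draw[very thick,blue] (-0.599,0.801) node[left]{$p_-$}
     --(-0.236,1.351) node[above]{$q_-$};
\end{tikzpicture}
\caption{The segments of Lemma~\ref{lem:lower}. The dashed segments have
length~$1$, and the circle has radius~$F(h)$.}
\label{fig:segments}
\end{figure}

\begin{lemma}\label{lem:lower}
For each $h\in[1/2,1]$ there is a collection $\coll$ of three segments with
pairwise Hausdorff distances at most $1$ and $\alpha(\coll)\ge F(h)$.
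\end{lemma}
\begin{proof}
Let $\gamma=\mu(h)$ and $\delta=\gamma-\arccos h$. Both lie in $[0,\pi/2]$, and
\begin{equation}\label{eq:delta}
  \cos(\gamma-\delta)=h,\qquad\cos(\gamma+\delta)=h-1.
\end{equation}
Put $u_\pm=(\pm\sin\gamma,\cos\gamma)$, $p_\pm=(\pm\sin\delta,\cos\delta)$ and
$q_\pm=p_\mp+u_\pm$. Let $p_0$ be the origin and $q_0$ the midpoint of $q_+$
and~$q_-$, and take $A_\sigma=\seg(p_\sigma,q_\sigma)$ for $\sigma\in\{+,-,0\}$.
We have
\[
  \|q_\pm-p_\mp\|=\|p_\pm-p_0\|=1,\qquad
  \|q_\pm-q_0\|=|\sin\gamma-\sin\delta|\le1.
\]
So the endpoints of any two of the segments can be matched within distance~$1$,
and by linear interpolation their Hausdorff distance is at most~$1$.

By~\eqref{eq:delta}, $A_\pm$ lies on the line $x\cdot u_\pm=h$. If $t$ is within
$\alpha$ of $p_0$, $A_+$ and $A_-$, then
$h-\alpha\le t\cdot(u_++u_-)/2\le\alpha\cos\gamma$. Thus $\alpha\ge F(h)$, and
\eqref{eq:pointwise} gives the claim.
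\end{proof}

\subsection{The upper bound}\label{sec:upper}

We write $\angle(u,v)\in[0,\pi]$ for the angle between two unit vectors. The next
lemma bounds the angle between the normals of two half-planes that contain nearby
shapes.

\begin{lemma}\label{lem:angle}
Let $d_H(A,B)\le1$, and let $a$ be a point within distance $1$ of both $A$
and~$B$. Suppose that unit vectors $u,v$ and numbers $g,h\ge0$ satisfy
\[
  (x-a)\cdot u\ge g\ \text{ for all }x\in A,\qquad
  (x-a)\cdot v\ge h\ \text{ for all }x\in B.
\]
Then $g,h\le1$ and $\angle(u,v)\le\mu(g)+\mu(h)$.
\end{lemma}
\begin{proof}
Take $a$ as the origin. Both shapes meet the unit disk, so $g,h\le1$. Choose
$p\in A$ in the unit disk. Then $p\cdot u\ge g$, and $p\cdot v\ge h-1$ because
$d(p,B)\le1$. Slide $p$ perpendicularly to $u$, in a direction that does not
decrease $p\cdot v$, until it lies on the unit circle. Both inequalities still
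hold, so
\[
  \angle(u,v)\le\angle(u,p)+\angle(p,v)\le\arccos g+\arccos(h-1).
\]
Exchanging the roles of $A$ and $B$ gives
$\angle(u,v)\le\arccos h+\arccos(g-1)$. The sum of the two bounds is
$2\mu(g)+2\mu(h)$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\coll=\{A_1,\dots,A_m\}$ consists of convex shapes with pairwise Hausdorff
distances at most~$1$, then $\alpha(\coll)\le\rho$.
\end{lemma}
\begin{proof}
Fix $a\in\bigcup_iA_i$. The function
\[
  f(t)=\max\bigl(\|t-a\|,\,d(t,A_1),\dots,d(t,A_m)\bigr)
\]
is continuous and tends to infinity with $\|t\|$. So it attains a minimum $r$,
say at the origin. By~\eqref{eq:pointwise} we must show that $r\le\rho$, and we
may assume $r>0$.

Let $b_i$ be the point of $A_i$ nearest to the origin. The points
$a,b_1,\dots,b_m$ lie on or inside the circle $C$ of radius $r$ about the origin.
Let $P$ consist of those on~$C$. No open semicircle contains $P$, since a small
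step from the origin towards its midpoint would decrease~$f$. If $a\notin P$,
replace $a$ by any point of~$P$. In either case $a$ now lies in $P$ and in an
input shape, and every other point of $P$ is one of the~$b_i$.

Walk along $C$ from $-a$ in both directions, each time stopping at the first
point of~$P$. Say that the walks end at $ru$ and $rv$, after angles $\beta$
and~$\gamma$. These angles are both zero if $-a\in P$, and both positive
otherwise. As $P$ lies in no open semicircle, $\beta+\gamma\le\pi$. Hence
$\angle(u,v)=\beta+\gamma$, and neither walk reaches~$a$. So $ru=b_i$ and
$rv=b_j$ for some $i$ and $j$, possibly equal.

Since $A_i$ is convex with nearest point $ru$, all $x\in A_i$ satisfy
$x\cdot u\ge r$. Moreover, $-a\cdot u=r\cos\beta$. The same reasoning applies
to~$A_j$, so we can use Lemma~\ref{lem:angle} for $A_i$ and $A_j$ with
\[
  g=r(1+\cos\beta),\qquad h=r(1+\cos\gamma).
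\]
It yields $\beta+\gamma\le\mu(g)+\mu(h)$. Thus $\beta\le\mu(g)$ or
$\gamma\le\mu(h)$, and either one gives $r\le\rho$ by~\eqref{eq:rho}.
\end{proof}

\subsection{The magic value}\label{sec:magic}

What remains is to compare two formulas. In~\cite{between} the magic value is
defined as $\alpha^*=1/z$. Here $z$ is the minimum of
$Z:=\lambda+1-\cos2\theta$ over all $\lambda\ge0$ and $\theta\in(\pi/2,\pi)$ for
which
\[
  V:=(-\lambda\cot2\theta-\sin2\theta+\sin\theta,\
       \lambda-\cos2\theta+\cos\theta)
\]
has length~$Z$. We call such pairs $(\lambda,\theta)$ \emph{feasible}.

\begin{lemma}\label{lem:magic}
Any maximizer $h$ of $F$ satisfies $\mu(h)<\pi/3$, and $\rho=\alpha^*$.
\end{lemma}
\begin{proof}
For $h\in[0,1]$, let $\gamma=\mu(h)$, $\delta=\gamma-\arccos h\in[0,\pi/2]$ and
$c=\cos\gamma\in[-1/\sqrt2,1/\sqrt2]$. Subtracting and adding the
identities~\eqref{eq:delta} gives $2\sin\gamma\sin\delta=1$ and
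$2h-1=2c\cos\delta$. Therefore
\begin{equation}\label{eq:algebraic}
  F(h)=\frac12+\frac{c\,(k-1)}{2(1+c)},\qquad\text{where }
  k:=2\cos\delta=\sqrt{4-\frac1{1-c^2}}\ge\sqrt2.
\end{equation}
So the maximum has $c>0$. In that range, the derivative with respect to $c$ has
the sign of $k(k-1)(1-c)(1-c^2)-c^2$. For $0<c\le1/2$ we have $k>3/2$, and this
expression exceeds $\frac34\cdot\frac38-\frac14>0$. Hence the maximum has
$c>1/2$, which is the first claim.

Now take any $\lambda\ge0$ and $\theta\in(\pi/2,\pi)$, and this time put
$\gamma=\pi-\theta$ and $h=(1+\cos\gamma)/Z>0$. The unit vectors
$u=(\sin2\gamma,-\cos2\gamma)$ and $v=(0,-1)$ make the angle
$2\gamma\in(0,\pi)$. Substitution gives $V\cdot u=1+\cos\gamma$ and
$V\cdot v=1+\cos\gamma-Z$. So $w=V/Z$ is the unique vector with
\begin{equation}\label{eq:w}
  w\cdot u=h,\qquad w\cdot v=h-1,
\end{equation}
and the pair is feasible exactly when $\|w\|=1$. In that case $h\le1$ and
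$2\gamma\le\angle(u,w)+\angle(w,v)=2\mu(h)$, so $1/Z\le\rho$ by~\eqref{eq:rho}.

Conversely, let $h$ maximize $F$, and let $\gamma=\mu(h)<\pi/3$. Choose
$\theta=\pi-\gamma$, and choose $\lambda$ so that $Z=(1+\cos\gamma)/h=1/\rho$.
Then $\lambda=Z-2\sin^2\gamma>\frac32-\frac32=0$. The unit vector that divides
the angle between $u$ and $v$ into $\arccos h$ and $\arccos(h-1)$
satisfies~\eqref{eq:w}, so this pair is feasible. Thus $z=1/\rho$.
\end{proof}

Numerically, \eqref{eq:algebraic} is largest at $c\approx0.5501$, with value
$\approx0.606801$; the proofs do not use these decimals. Since $\mu(h)<\pi/3$
implies $h>1/2$, Lemma~\ref{lem:lower} applies to a maximizer of~$F$. Together
with Lemmas~\ref{lem:upper} and~\ref{lem:magic}, this proves the theorem.

\begin{theorem}[van Kreveld et al.~\cite{between}]
Every finite collection $\coll$ of convex shapes in the plane with pairwise
Hausdorff distances at most $1$ satisfies
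$\alpha(\coll)\le\alpha^*\approx0.6068$. In particular, $T_{\alpha^*}$ is within
Hausdorff distance $\alpha^*$ of each shape in~$\coll$. There are three segments
for which $\alpha(\coll)=\alpha^*$.
\end{theorem}

\section{Discussion and future research}

We have derived the sharp bound for the middle of convex shapes from one
inequality between angles. Convexity enters only once, to place a shape behind
the supporting line at its nearest point. The shapes need not be bounded. The
collection need not be finite either: for fixed $a$, the sets
$(\{a\}\oplus D_\rho)\cap(A_i\oplus D_\rho)$ are compact and any finitely many of
them intersect, so all of them do.

Lemma~\ref{lem:angle} holds, with the same proof, in $\R^n$ for every $n\ge2$.
The walk along the circle in Lemma~\ref{lem:upper} is the planar step. In higher
dimensions a smallest ball may need $n+1$ contact points, and it would be
interesting to know whether bounds on their pairwise angles still give the sharp
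constant.

\end{document}
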